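# Two-sided clock spacing from Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichinger, Lukić and Young proved clock spacing for truncations of a Jacobi matrix with two moving endpoints. Their proof rests on the universality theorem of Eichinger, Lukić and Simanek, and through it on de Branges' inverse spectral theory. We give a short self-contained proof under the same hypotheses. In suitable coordinates, the ratio of two entries of any scaling limit of the transfer matrix is bounded by 1 in both half-planes, so it vanishes by Liouville's theorem. The same proof gives the sine kernel limit and the Schrödinger analogues. We also answer a question of Eichinger, Lukić and Young in the negative.

## 1. The theorem and its background

Let $a_n>0$ and $b_n\in\mathbb R$ for $n\in\mathbb Z$. A *solution at* $z\in\mathbb C$ is a sequence $f$ with

$$
a_{n-1}f_{n-1}+b_nf_n+a_nf_{n+1}=zf_n\qquad(n\in\mathbb Z).
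$$

We assume that the corresponding Jacobi matrix $J$ is limit point at $\pm\infty$. It need not be bounded. Let $J_+$, $J_-$ and $J_{[k,n]}$ be its restrictions to $\{1,2,\dots\}$, $\{\dots,-1,0\}$ and $\{k+1,\dots,n\}$. For $z\notin\mathbb R$, the Weyl functions are

$$
m_+(z)=\langle\delta_1,(J_+-z)^{-1}\delta_1\rangle,\qquad m_-(z)=\langle\delta_0,(J_--z)^{-1}\delta_0\rangle .
$$

Fix $\xi\in\mathbb R$, and write $\mathbb C_+$ for the open upper half-plane. Our standing hypothesis is

$$
\lim_{y\downarrow0}m_+(\xi+iy)=\eta\in\mathbb C_+. \tag{H}
$$

The pointwise reflectionless condition is

$$
\lim_{y\downarrow0}m_-(\xi+iy)=\frac1{a_0^2\,\bar\eta}. \tag{R}
$$

Let $\psi$ be the solution at $\xi$ with $(\psi_0,\psi_1)=(-1/a_0,\eta)/\sqrt{2\operatorname{Im}\eta}$. Define $t_n$ for $n\in\mathbb Z$, and the scale $c_{[k,n]}$, by

$$
t_0=0,\qquad t_n-t_{n-1}=|\psi_n|^2,\qquad c_{[k,n]}=\frac{t_n-t_k}{\pi}.
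$$

This is the scale of [ELY], because the Wronskian $a_0(\bar\psi_1\psi_0-\bar\psi_0\psi_1)$ equals $i$. Label the eigenvalues of $J_{[k,n]}$ so that

$$
\dots<\xi_{-1}^{[k,n]}<\xi_0^{[k,n]}<\xi\le\xi_1^{[k,n]}<\xi_2^{[k,n]}<\cdots .
$$

**Theorem 1** ([ELY, Theorems 1.3 and 1.2]). *Assume (H). Let $k_l<n_l$ be integers, and suppose that one of the following holds:*

*(a) condition (R) holds, $\sup k_l<\infty$, $\inf n_l>-\infty$, and $n_l-k_l\to\infty$;*

*(b) $\inf k_l>-\infty$, $n_l\to\infty$, and $\limsup c_{[0,k_l]}/c_{[0,n_l]}<1$.*

*Then, for every $j\in\mathbb Z$,*

$$
\lim_{l\to\infty}c_{[k_l,n_l]}\left(\xi_{j+1}^{[k_l,n_l]}-\xi_j^{[k_l,n_l]}\right)=1 .
$$

### Previous results

With one endpoint fixed, Avila, Last and Simon [ALS] proved clock spacing almost everywhere on the absolutely continuous spectrum of an ergodic Jacobi matrix. Eichinger, Lukić and Simanek [ELS] proved it under the local hypothesis (H), and found the scaling limit of the whole transfer matrix. They rescale a canonical system and use de Branges' homeomorphism between Hamiltonians and Weyl functions. Eichinger, Lukić and Woracek [ELW] obtained necessary and sufficient conditions for universality, also through canonical systems. Bessonov [Bes] has a different, quantitative approach on the unit circle, which requires the Szegő condition.

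Theorem 1 is due to Eichinger, Lukić and Young [ELY], and theirs is the only proof I know. It applies [ELS] on each half-line, matches the two limits and their scales, deduces a sine kernel limit, and then invokes the Freud–Levin theorem.

### What is new

The main contribution is the proof of Lemma 2 below. Up to a change of basis and scale, that lemma is the transfer matrix limit of [ELS] for $\eta\in\mathbb C_+$, which is the deep input to [ELY]. We prove it from two sign conditions and Liouville's theorem.

As a result, the proof of Theorem 1 needs no inverse spectral theory, canonical systems, reproducing kernels or Freud–Levin theorem. One argument treats both half-lines and both cases. We use only textbook complex analysis, the resolvent identity, and Weyl's alternative: at a limit point endpoint, there is no $z$ for which all solutions are square summable [T, Chapter 2].

The proof occupies Sections 2–4. Section 5 gives the kernel limit and the Schrödinger case. Section 6 shows that the limsup condition in (b) cannot be weakened to $c_{[k_l,n_l]}\to\infty$, which settles the open problem stated after [ELY, Theorem 1.2].

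Several ingredients are borrowed. Expanding solutions in $\psi,\bar\psi$ underlies generalized Prüfer variables [KRS]. Normal families of entire functions were used for universality by Lubinsky [L], and the exponential bound from variation of parameters appears in [ALS]. Bennewitz [Ben] proved the local Borg–Marchenko theorem by a Liouville-type argument applied to a different function.

## 2. Coordinates

Replacing $b_n$ by $b_n-\xi$, we assume from now on that $\xi=0$. Consider the Hermitian forms

$$
[f,g]_n=ia_n\left(f_{n+1}\bar g_n-f_n\bar g_{n+1}\right).
$$

If $f$ and $g$ are solutions at $z$ and $\zeta$, the recursion gives Green's identity

$$
[f,g]_n-[f,g]_{n-1}=i(z-\bar\zeta)f_n\bar g_n. \tag{1}
$$

In particular,

$$
[f,f]_n-[f,f]_{n-1}=-2\operatorname{Im}z\,|f_n|^2. \tag{2}
$$

By (1) and our normalization, for every $n$,

$$
[\psi,\psi]_n=1,\qquad[\bar\psi,\bar\psi]_n=-1,\qquad[\psi,\bar\psi]_n=0 .
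$$

Thus $\psi$ never vanishes, and $\psi,\bar\psi$ form a basis of the solutions at $0$. By Weyl's alternative, $t_n\to\pm\infty$ as $n\to\pm\infty$.

The *coordinates of $f$ at $n$* are the numbers $\alpha_n=[f,\psi]_n$ and $\beta_n=-[f,\bar\psi]_n$. They satisfy

$$
f_j=\alpha_n\psi_j+\beta_n\bar\psi_j\quad(j=n,n+1),\qquad [f,f]_n=|\alpha_n|^2-|\beta_n|^2. \tag{3}
$$

### The transfer matrix

Let $f$ be a solution at $z$. Apply (1) with $g=\psi$ and $g=\bar\psi$, and substitute $f_n=\alpha_{n-1}\psi_n+\beta_{n-1}\bar\psi_n$. This gives

$$
\binom{\alpha_n}{\beta_n}=(I+izQ_n)\binom{\alpha_{n-1}}{\beta_{n-1}},\qquad
Q_n=\begin{pmatrix}|\psi_n|^2&\bar\psi_n^{\,2}\\-\psi_n^2&-|\psi_n|^2\end{pmatrix}.
$$

Here $Q_n^2=0$ and $\|Q_n\|=2|\psi_n|^2$. So $I+izQ_n$ has determinant $1$ and inverse $I-izQ_n$.

Let $M_n(z)$ be the matrix taking coordinates at $0$ to coordinates at $n$. It is a product of these factors if $n>0$, and of their inverses if $n<0$. Since $\bar f$ is a solution at $\bar z$ with coordinates $(\bar\beta_n,\bar\alpha_n)$, it has the form

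$$
M_n=\begin{pmatrix}A_n&B_n^*\\B_n&A_n^*\end{pmatrix},\qquad\text{where }F^*(z)=\overline{F(\bar z)}.
$$

From the product we read off

$$
\det M_n=1,\qquad M_n(0)=I,\qquad A_n'(0)=it_n,\qquad\|M_n(z)\|\le e^{2|t_n||z|}. \tag{4}
$$

### The Weyl solutions

Define an analytic function $\mu:\mathbb C\setminus\mathbb R\to\mathbb C_+$ by

$$
\mu(z)=\begin{cases}m_+(z),&\operatorname{Im}z>0,\\ 1/\bigl(a_0^2m_-(z)\bigr),&\operatorname{Im}z<0.\end{cases}
$$

Condition (H) says that $\mu(iy)\to\eta$ as $y\downarrow0$. Condition (R) says that $\mu(iy)\to\eta$ as $y\uparrow0$.

Let $w(z)$ be the solution at $z$ with $w_0=\psi_0$ and $w_1=-a_0\psi_0\,\mu(z)$. Then

$$
[w(z),w(z)]_n\ge0\qquad\text{for all }n. \tag{5}
$$

Indeed, for $\operatorname{Im}z>0$, $w$ is a multiple of the solution $g$ that extends $(J_+-z)^{-1}\delta_1$, which has $g_0=-1/a_0$ and $g_1=m_+(z)$. The resolvent identity gives

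$$
[g,g]_0=2\operatorname{Im}m_+(z)=2\operatorname{Im}z\sum_{j>0}|g_j|^2,
$$

so $[g,g]_n=2\operatorname{Im}z\sum_{j>n}|g_j|^2\ge0$ by (2).

For $\operatorname{Im}z<0$, $w$ is a multiple of the solution $g$ that extends $(J_--z)^{-1}\delta_0$, which has $g_0=m_-(z)$ and $g_1=-1/a_0$. Now $[g,g]_0=-2\operatorname{Im}m_-(z)$, and in the same way $[g,g]_n=-2\operatorname{Im}z\sum_{j\le n}|g_j|^2\ge0$.

## 3. The Liouville argument

**Lemma 2.** *Assume (H). Let $L_l\to\infty$, and let $n_l$ be integers with $t_{n_l}/L_l\to s\in\mathbb R$. If $s<0$, assume also (R). Then, locally uniformly on $\mathbb C$,*

$$
M_{n_l}(z/L_l)\longrightarrow\begin{pmatrix}e^{isz}&0\\0&e^{-isz}\end{pmatrix}.
$$

*Proof.* By (4) and Montel's theorem, it suffices to identify an arbitrary subsequential limit. Such a limit is entire and satisfies

$$
M=\begin{pmatrix}A&B^*\\B&A^*\end{pmatrix},\quad\det M=1,\quad M(0)=I,\quad A'(0)=is,\quad\|M(z)\|\le e^{2|s||z|}.
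$$

If $s=0$, then $M$ is bounded, so $M\equiv I$. Suppose $s\ne0$, so that $n_l$ eventually has the sign of $s$. We claim that

$$
|B(z)|\le|A(z)|\qquad\text{for all }z\in\mathbb C. \tag{6}
$$

*The half-plane $s\operatorname{Im}z\le0$.* Let $f$ be the solution at $z/L_l$ with coordinates $(1,0)$ at $0$. By (3) and (2),

$$
|A_{n_l}(z/L_l)|^2-|B_{n_l}(z/L_l)|^2=[f,f]_{n_l}\ge[f,f]_0=1 .
$$

Passing to the limit gives (6).

*The half-plane $s\operatorname{Im}z>0$.* Here the analytic functions

$$
z\longmapsto\frac{\mu(z/L_l)-\eta}{\mu(z/L_l)-\bar\eta}
$$

are bounded by $1$. They tend to $0$ on the imaginary half-axis, by (H) if $s>0$ and by (R) if $s<0$. By Vitali's theorem, $\mu(z/L_l)\to\eta$ throughout the half-plane. Hence the coordinates of $w(z/L_l)$ at $0$ tend to those of $\psi$, namely $(1,0)$. Its coordinates at $n_l$ therefore tend to $(A(z),B(z))$. Now (3) and (5) give (6).

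Since $A(0)=1$, the quotient $B/A$ is meromorphic. By (6) its singularities are removable and it is bounded. By Liouville's theorem it is constant, and $B(0)=0$ gives $B\equiv0$.

It follows that $AA^*=\det M=1$. So $A=e^h$ with $h$ entire and $h(0)=0$. Both $A$ and $1/A=A^*$ are entries of $M$, so $|\operatorname{Re}h(z)|\le2|s||z|$. A harmonic function of linear growth is affine, so $h$ is linear. Finally, $h'(0)=A'(0)=is$, so $A(z)=e^{isz}$. ∎

## 4. Proof of Theorem 1

We drop the index $l$ and put $L=t_n-t_k=\pi c_{[k,n]}$.

**Step 1: $L\to\infty$ and $t_k/L$ is bounded.**

In case (a), $t_k\le C$ and $t_n\ge-C$ for some $C\ge0$, so $|t_k|,|t_n|\le L+C$. Since $n-k\to\infty$, we have $\max(|t_k|,|t_n|)\to\infty$. Both claims follow.

In case (b), $t_n\to\infty$ and eventually $L\ge\varepsilon t_n$ for some $\varepsilon>0$. Both claims follow again, because $t_k=t_n-L$. In this case $t_k$ is bounded below, so every limit point of $t_k/L$ is nonnegative.

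**Step 2: the transfer matrix across the block.**

Along a subsequence on which $t_k/L\to s$, we have $t_n/L\to s+1$. Lemma 2 applies at both endpoints and gives, locally uniformly,

$$
M_n(z/L)\,M_k(z/L)^{-1}\longrightarrow\begin{pmatrix}e^{iz}&0\\0&e^{-iz}\end{pmatrix}. \tag{7}
$$

The limit does not depend on $s$, so (7) holds along the whole sequence.

**Step 3: the eigenvalues.**

Let $p(z)$ be the solution at $z$ with $p_k=0$ and $p_{k+1}=1$. The zeros of $p_{n+1}$ are exactly the eigenvalues of $J_{[k,n]}$. The coordinates of $p$ at $k$ are $(\gamma,\bar\gamma)$, where $\gamma=ia_k\bar\psi_k\ne0$. By (7), the coordinates of $p(z/L)$ at $n$ are

$$
\left(\gamma e^{iz},\ \bar\gamma e^{-iz}\right)+o(|\gamma|). \tag{8}
$$

Put $\theta_l=\arg(\gamma\psi_{n+1})\in[0,2\pi)$. Then (3) gives, locally uniformly on $\mathbb C$,

$$
\frac{p_{n+1}(z/L)}{2|\gamma\psi_{n+1}|}=\cos(z+\theta_l)+o(1). \tag{9}
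$$

Every subsequence has a further subsequence on which $\theta_l$ converges, say to $\theta$. The zeros of $\cos(z+\theta)$ are simple and form a progression with step $\pi$. Fix $j$. Choose a disc centred at $0$ that contains at least $|j|+2$ of these zeros on each side of $0$, and has none on its boundary.

By Hurwitz's theorem, for large $l$ the left side of (9) has exactly one zero near each of these points and no other zeros in the disc. So $L\xi_j^{[k,n]}$ and $L\xi_{j+1}^{[k,n]}$ exist, and they lie within $o(1)$ of two consecutive points of the progression. Therefore

$$
L\left(\xi_{j+1}^{[k,n]}-\xi_j^{[k,n]}\right)\to\pi .
$$

The limit does not depend on the subsequence, and $L=\pi c_{[k,n]}$. This proves Theorem 1. ∎

## 5. Two by-products

### The sine kernel

The Christoffel–Darboux kernel of the block is $K(z,\zeta)=\sum_{j=k+1}^np_j(z)\overline{p_j(\zeta)}$. Summing (1) gives $i(z-\bar\zeta)K(z,\zeta)=[p(z),p(\zeta)]_n$. Inserting (8), we obtain

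$$
(z-\bar\zeta)\,\frac{K(z/L,\zeta/L)}{2|\gamma|^2L}\longrightarrow\sin(z-\bar\zeta)
$$

locally uniformly on $\mathbb C^2$. By the maximum principle in $z$, the convergence survives division by $z-\bar\zeta$. In particular $K(0,0)\sim2|\gamma|^2L$. Under the hypotheses of Theorem 1 we thus recover the sine kernel limit of [ELY]:

$$
\frac{K(z/L,\zeta/L)}{K(0,0)}\longrightarrow\frac{\sin(z-\bar\zeta)}{z-\bar\zeta}.
$$

### Schrödinger operators

Consider $-f''+Vf=zf$, where $V$ is real, locally integrable, and limit point at $\pm\infty$. Let $m_\pm$ be the Dirichlet Weyl functions of the two half-lines. Keep (H), and replace (R) by $m_-(\xi+iy)\to-\bar\eta$. Let $\psi$ be the solution at $\xi$ with

$$
(\psi(0),\psi'(0))=\frac{(1,\eta)}{\sqrt{2\operatorname{Im}\eta}},\qquad\text{and put}\quad t_x=\int_0^x|\psi|^2.
$$

Then Theorem 1 holds for the Dirichlet eigenvalues on intervals $[k_l,n_l]$ with real endpoints. This gives [ELY, Theorems 6.1 and 6.3].

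To prove it, take $\xi=0$ and set $[f,g]_x=-i(f'\bar g-f\bar g')(x)$. Identity (1) becomes $\partial_x[f,g]_x=i(z-\bar\zeta)f\bar g$. With coordinates defined as before, $f=\alpha\psi+\beta\bar\psi$ and $\partial_xM_x=izQ(x)M_x$, with the same matrix $Q$. Then (4) follows from $\operatorname{tr}Q=0$ and Gronwall's inequality.

Set $\mu(z)=\pm m_\pm(z)$ for $\pm\operatorname{Im}z>0$, and define $w$ by $w(0)=\psi(0)$ and $w'(0)=\mu(z)\psi(0)$. This is again the right Weyl solution in the upper half-plane and the left one in the lower half-plane. So (5) holds, with integrals in place of sums.

Section 3 is unchanged. In Section 4, take $p(k)=0$ and $p'(k)=1$, so that $\gamma=-i\bar\psi(k)$, and evaluate $p$ and $\psi$ at $n$ instead of $n+1$. In case (b) with $k_l\ge0$, only the potential on $[0,\infty)$ is used.

## 6. The limsup condition cannot be replaced by $c_{[k_l,n_l]}\to\infty$

This section is not needed for Theorem 1. The idea is to place copies of the one-bond defect of [ELY, Example 1.4] far out, in a way that does not change the boundary value of $m_+$.

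**Proposition 3.** *There are a bounded Jacobi matrix satisfying (H) and (R) at $\xi=0$, and integers $0<k_l<n_l$ with $c_{[k_l,n_l]}\to\infty$, such that*

$$
\frac{\xi_2^{[k_l,n_l]}-\xi_1^{[k_l,n_l]}}{\xi_1^{[k_l,n_l]}-\xi_0^{[k_l,n_l]}}\longrightarrow\frac{\pi-2\arctan2}{2\arctan2}\ne1 .
$$

*In particular, clock spacing fails for every choice of scale.*

*Proof.* For $l\ge1$ put $r_l=2l+1$, $k_l=4^l-r_l$ and $n_l=4^l+r_l$. The set

$$
E=\{4^l+j:\ l\ge1,\ 1\le j\le r_l\}
$$

has density zero. Let $d_n=2$ for odd $n\in E$, $d_n=1/2$ for even $n\in E$, and $d_n=1$ for $n\notin E$. Set $a_n=d_nd_{n+1}$ and $b_n=0$. Thus $J=DJ^0D$, where $D=\operatorname{diag}(d_n)$ and $J^0$ is the free Jacobi matrix.

*The hypotheses.* Let $z=iy$ with $y>0$, and put $g=(J_+-z)^{-1}\delta_1$ and $g^0=(J^0_+-z)^{-1}\delta_1$. Explicitly, $g_n^0=-(-i\rho)^n$, where $\rho\in(0,1)$ solves $1-\rho^2=y\rho$. Since $d_1=1$,

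$$
(J_+^0-z)Dg=\delta_1+z(D^{-1}-D)g .
$$

Apply $(J_+^0-z)^{-1}$ and take the first entry:

$$
m_+(iy)-i\rho=iy\sum_{n\in E}(d_n^{-1}-d_n)\,g_ng_n^0 .
$$

By Cauchy–Schwarz and $y\|g\|^2=\operatorname{Im}m_+(iy)$,

$$
|m_+(iy)-i\rho|\le\frac32\,|m_+(iy)|^{1/2}\left(\frac{1-\rho^2}{\rho}\sum_{n\in E}\rho^{2n}\right)^{1/2}.
$$

As $y\downarrow0$ we have $\rho\to1$, and the last factor tends to $0$ because $E$ has density zero. Hence $m_+(iy)$ stays bounded and tends to $i$. So (H) holds with $\eta=i$. Since $J_-$ is free and $a_0=1$, (R) holds too.

The sequence $D\psi$ solves the free recursion at $0$, and $|\psi_0|^2=|\psi_1|^2=1/2$. Therefore $|\psi_n|^2=1/(2d_n^2)\ge1/8$, and $c_{[k_l,n_l]}\to\infty$.

*The eigenvalues.* Write $r=r_l$. The block $J_{[k_l,n_l]}$ has size $2r$ and zero diagonal. Its off-diagonal entries all equal $1$, except for the middle one, which equals $2$. Each eigenvector is therefore even or odd about the middle.

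For an eigenvalue $2\cos\kappa$ with $0<\kappa<\pi$, the left half of the eigenvector is proportional to $(\sin j\kappa)_{j=1}^r$. By the equation at site $r$, such eigenvalues are exactly those given by

$$
\sin((r+1)\kappa)=\pm2\sin(r\kappa).
$$

Put $\kappa=\pi/2-x/r$, so that the eigenvalue is $2\sin(x/r)$. Since $r$ is odd, the equation becomes $\sin((1+1/r)x)=\pm2\cos x$. By Hurwitz's theorem, its roots converge locally to the simple roots of $\sin x=\pm2\cos x$. Hence, for $j=0,1,2$, the numbers $\frac r2\,\xi_j^{[k_l,n_l]}$ tend to $-\arctan2$, $\arctan2$ and $\pi-\arctan2$ respectively. ∎
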